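\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\core}{C_0^\infty(\Omega)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Shnol-type theorems from Jacobi's identity]{Shnol-type theorems from Jacobi's identity: a short proof of a theorem of Beckus and Devyver}
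\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a weak solution of $Hu=\lambda u$, where $H$ is a semibounded Schr\"odinger-type operator on a weighted manifold. Beckus and Devyver found two growth conditions on $u$, one pointwise and one in $L^2$, each of which forces $\lambda$ into the spectrum of $H$. We give a short proof of their theorem in its full generality. It rests on a single product-rule identity, and needs no Caccioppoli inequality, no transformation of the operator and no existence theorem for positive solutions. Two examples clarify the role of the hypotheses.\\[0.1cm]

\noindent 2020 {\em Mathematics Subject Classification.} Primary 35P05; Secondary 35B09, 35J10, 81Q10.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{Sec:Intro}

How fast may a solution of $Hu=\lambda u$ grow, if one still wants to conclude that $\lambda$ lies in the spectrum of the Schr\"odinger operator $H$? Answers to this question are called {\em Shnol-type theorems}. In $\R^d$, polynomial growth is allowed for large classes of potentials, by work of Shnol \cite{Shn57} and Simon \cite{Sim81}. The subject has since developed in two directions:
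\begin{itemize}
\item[(A)] Subexponential growth in the $L^2$-sense is allowed. This was proved for strongly local Dirichlet forms by Boutet de Monvel, Lenz and Stollmann \cite{BLS09}; see \cite{HK11,FLW14} for graphs and non-local forms.
\item[(B)] A pointwise bound by the Agmon ground state is allowed. This was conjectured in \cite{DFP14} and proved by Beckus and Pinchover \cite{BP20}.
\end{itemize}
Beckus and Devyver \cite{BD22} obtained a theorem for elliptic operators that contains both (A) and (B); see also the recent account in \cite[Section~6.1]{Bec26}.

\medskip

Their proof, the only one known to us, follows the pattern of \cite{BLS09,BP20}. One multiplies $u$ by a cut-off function, expands the error, and bounds the terms containing $\nabla u$ by Caccioppoli-type inequalities, one for each growth condition. As $H$ is merely semibounded, its form norm need not control the gradient. For this reason the whole problem is first moved to another weighted space by a ground state transform. In the $L^2$ case, the positive solution required for this step comes from the Allegretto--Piepenbrink theorem.

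\medskip

The purpose of this note is to show that these steps can be omitted. We never separate the gradient part of the form from the potential, and we never estimate $\nabla u$. Two observations make this possible. In the $L^2$ case, locality turns the error into the form evaluated on the piece of $u$ lying in an annulus, and the energy of this piece is known exactly. In the pointwise case, $|u|\le M\varphi$ on the annulus for a positive solution $\varphi$. The error is linear in $u$, so we may replace $u$ by the {\em positive} functions $2M\varphi\pm u$, and these we can divide by.

\medskip

{\bf Plan of the paper:} The theorem is stated in Section~\ref{Ssec:Setting}. Section~\ref{Sec:Prel} recalls two standard facts, with proofs, and Section~\ref{Sec:Cut} derives two inequalities for cut-off functions. The theorem follows in Section~\ref{Sec:Proof}. The rest is not needed for the proof: Section~\ref{Sec:Crit} deduces (B) in a few lines, and Section~\ref{Sec:Examples} contains the examples.

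\subsection{Setting and main result}
\label{Ssec:Setting}

We work in the setting of \cite{BD22}. Thus $\Omega$ is a domain in $\R^d$, or in a non-compact connected Riemannian manifold of dimension $d$. It carries a measure $\mathrm{d}m=m(x)\,\mathrm{d}x$, where $m>0$ and both $m$ and $1/m$ are locally bounded. The coefficient $A$ is a measurable, symmetric, locally bounded and locally uniformly elliptic section of $\mathrm{End}(T\Omega)$. The potential $V$ is real, locally integrable, and in $L^p_\loc$ for some $p>d/2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega,\mathrm{d}m)$, and $\|X\|_A^2:=\int_\Omega\langle AX,X\rangle\dm$ for a vector field $X$. The form
$$
Q(v,w):=\int_\Omega \big(\langle A\nabla v,\nabla w\rangle+Vv\overline w\big)\dm\,,\qquad v,w\in\core,
$$
is assumed to satisfy $Q(v,v)\ge -c\|v\|^2$ for some $c\ge0$. Its closure has domain $\Dd(Q)$, the completion of $\core$ in the norm
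$$
\|v\|_Q:=\big(Q(v,v)+(1+c)\|v\|^2\big)^{1/2},
$$
and $H=-\mathrm{div}(A\nabla\cdot)+V$ is the associated self-adjoint operator.

\medskip

A {\em generalized eigenfunction} with eigenvalue $\lambda\in\R$ is a function $u\in W^{1,2}_\loc(\Omega)$ such that $Q(u,v)=\lambda\int_\Omega u\overline v\dm$ for all $v\in\core$. As in \cite{BD22}, $u$ is identified with its continuous representative, which exists by elliptic regularity \cite[Chapter~8]{GT01}. Let $\Ff$ be the algebra of real-valued functions in $C(\Omega)\cap W^{1,2}_\loc(\Omega)$, and let $\Ff_0$ be the ideal of those with compact support.

\begin{definition}[\cite{BD22}]\label{Def:Adm}
Let $\varphi\in\Ff$ be positive, let $\varphi_n\in\Ff_0$ for $n\in\N$, and put $\chi_n:=\varphi_n/\varphi$. The sequence $\{\varphi_n\}$ is an {\em admissible cut-off sequence for $(H,\varphi)$} if there is $C>0$ such that, for all $n$, we have $0\le\chi_n\le1$, $\chi_{n+1}=1$ on $\supp\chi_n$, and
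\begin{equation}\label{Eq:wH}\tag{wH}
\|v\nabla\chi_n\|_A^2\le C\|v\|_Q^2\,,\qquad v\in\Dd(Q).
\end{equation}
\end{definition}

In \cite{BD22}, the $\varphi_n$ are continuous, compactly supported elements of $\Dd(Q)$. This gives the same notion: the weak Hardy inequality \eqref{Eq:wH} forces $\nabla\chi_n\in L^2_\loc$, and conversely $\Ff_0\subset\Dd(Q)$, see Section~\ref{Ssec:Forms}.

\begin{theorem}[{\cite[Theorem~1.3]{BD22}}]\label{Thm:main}
Let $\{\varphi_n\}$ be an admissible cut-off sequence for $(H,\varphi)$, and put $A_n:=\supp\big(\varphi_{n+1}(\varphi-\varphi_{n-1})\big)$. Let $u$ be a generalized eigenfunction of $H$ with eigenvalue $\lambda\in\R$. Then $\lambda\in\sigma(H)$ in each of the following two cases:
\begin{itemize}
\item[(i)] $(H+W)\varphi=0$ weakly for some bounded $W:\Omega\to\R$, and
$$
\liminf_{n\to\infty}\frac{\max_{A_n}|u/\varphi|}{\|\chi_nu\|}\;\|\varphi\nabla\chi_n\|_A=0\,;
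$$
\item[(ii)] $\varphi$ is constant, and
$$
\liminf_{n\to\infty}\frac{\|u\|_{L^2(A_n,\mathrm{d}m)}+\big(\sum_{k=n-1}^{n+1}\|u\nabla\varphi_k\|_A^2\big)^{1/2}}{\|\varphi_nu\|}=0\,.
$$
\end{itemize}
\end{theorem}

\begin{remark}
(a) The proof gives slightly more. In (i) it suffices that $(H+W)\varphi\ge0$ weakly, and in (ii) the term $k=n$ can be deleted.

(b) From \cite{BLS09,BP20,BD22} we keep the idea of applying a Weyl criterion for forms to truncations of $u$, and from \cite{BD22} the annular cut-off $\chi_{n+1}(1-\chi_{n-1})$. The remainder of the argument in \cite{BD22} consists of the transfer of the form, its core and the cut-off sequence to the weighted space (Proposition~2.6 and Lemmas~2.5, 2.7, 3.2 there), the Caccioppoli-type inequalities (Propositions~3.3, 3.4), and the error estimates (Lemmas~4.1, 4.2). All of this is replaced by Sections~\ref{Sec:Cut} and~\ref{Sec:Proof} below.
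\end{remark}

\section{Preliminaries}
\label{Sec:Prel}

Fix $\lambda\in\R$. The notation $a\lesssim b$ means $a\le Kb$, where $K$ depends only on $H$, $c$, $\lambda$, $\|W\|_\infty$ and the constant in \eqref{Eq:wH}.

\subsection{Forms and the Weyl criterion}
\label{Ssec:Forms}

For $f,g\in\Ff$, at least one of them with compact support, set
$$
q(f,g):=\int_\Omega\big(\langle A\nabla f,\nabla g\rangle+(V-\lambda)fg\big)\dm\,.
$$
The form $q$ is {\em local}: $q(f,g)=0$ whenever $fg=0$. Indeed, the gradient of a Sobolev function vanishes almost everywhere on its zero set.

By mollification in charts, each $g\in\Ff_0$ is a limit, uniformly and in $W^{1,2}$, of smooth functions supported in a fixed compact set; these can be taken nonnegative if $g\ge0$. Hence $\Ff_0\subset\Dd(Q)$, we have $q=Q-\lambda(\cdot,\cdot)$ on $\Ff_0$, and weak equations and inequalities extend to test functions in $\Ff_0$. In particular, a real generalized eigenfunction $u$ with eigenvalue $\lambda$ satisfies
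\begin{equation}\label{Eq:u}
q(u,g)=0\,,\qquad g\in\Ff_0.
\end{equation}
With $\gamma:=1+c+\lambda$, the definition of the $Q$-norm and the Cauchy--Schwarz inequality give
\begin{equation}\label{Eq:q}
\|g\|_Q^2=q(g,g)+\gamma\|g\|^2,\qquad |q(f,g)|\le(1+|\gamma|)\|f\|_Q\|g\|_Q\,,\qquad f,g\in\Ff_0.
\end{equation}

We need the following half of the Weyl criterion for forms \cite[Lemma~1.4.4]{Sto01}. The argument is the usual one, cf.\ \cite[Proposition~2.1]{BLS09}.

\begin{lemma}\label{Lem:Weyl}
If $\lambda\notin\sigma(H)$, then for all $f\in\Ff_0$,
$$
\|f\|\lesssim\sup\big\{|q(f,v)|\,:\,v\in\Ff_0,\ \|v\|_Q\le1\big\}.
$$
\end{lemma}

\begin{proof}
Call the supremum $S$, and let $v:=(H-\lambda)^{-1}f$. Then $\|v\|_Q^2=(f,v)+\gamma\|v\|^2\lesssim\|f\|^2$. Choose $v_j\in\core$ tending to $v$ in $\Dd(Q)$. The coefficients are real, so $\|\re v_j\|_Q\le\|v_j\|_Q$, and
\[
\|f\|^2=\re\big(Q(f,v)-\lambda(f,v)\big)=\lim_{j\to\infty}q(f,\re v_j)\le S\|v\|_Q\lesssim S\|f\|.\qedhere
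\]
\end{proof}

\subsection{Jacobi's identity}

Let $f,g,h\in\Ff$, at least one of them with compact support. Then
\begin{equation}\label{Eq:J}\tag{J}
q(fh,gh)-q(h,fgh)=\int_\Omega h^2\langle A\nabla f,\nabla g\rangle\dm\,.
\end{equation}
Indeed, the potential terms cancel, and by the product rule
$$
\langle A\nabla(fh),\nabla(gh)\rangle=\langle A\nabla h,fg\nabla h+h\nabla(fg)\rangle+h^2\langle A\nabla f,\nabla g\rangle\,.
$$
This classical computation underlies both the ground state representation (see e.g.\ \cite[Section~10]{FLW14}) and the IMS localization formula \cite[Section~3.1]{CFKS87}. With $h=u$ and $f=g=\varphi_n$, it appears in \cite[Section~1.1]{BD22} in the derivation of a necessary condition.

\section{Cut-off inequalities}
\label{Sec:Cut}

The first inequality is an instance of the IMS formula. It is the only place where \eqref{Eq:wH} is used.

\begin{lemma}\label{Lem:Mult}
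For an admissible cut-off sequence, $\|\chi_nv\|_Q\lesssim\|v\|_Q$ for all $n\in\N$ and $v\in\Ff_0$.
\end{lemma}

\begin{proof}
Put $\rho:=(2-\chi_n^2)^{1/2}\in\Ff$. Then $\nabla\rho=-(\chi_n/\rho)\nabla\chi_n$ and $0\le\chi_n/\rho\le1$. Apply \eqref{Eq:J} with $h=v$, once to $f=g=\chi_n$ and once to $f=g=\rho$, and add. Since $\chi_n^2+\rho^2=2$, we obtain from \eqref{Eq:q} and \eqref{Eq:wH}
\[
\|\chi_nv\|_Q^2+\|\rho v\|_Q^2=2\|v\|_Q^2+\|v\nabla\chi_n\|_A^2+\|v\nabla\rho\|_A^2\le2(1+C)\|v\|_Q^2\,.\qedhere
\]
\end{proof}

Bounds of the next kind are obtained in \cite{BP20,BD22} from a Caccioppoli-type inequality. Instead, we use a familiar device of potential theory and write $u$ as a difference of positive functions.

\begin{lemma}\label{Lem:Split}
Let $\varphi\in\Ff$ be positive, with $(H+W)\varphi\ge0$ weakly for some bounded real $W$. Let $u$ be a real generalized eigenfunction with eigenvalue $\lambda$. If $\chi,w\in\Ff_0$ and $|u|\le M\varphi$ on $\supp w$ for a constant $M\ge0$, then
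$$
|q(\chi u,w)|\lesssim M\,\|\varphi\nabla\chi\|_A\,\|w\|_Q\,.
$$
\end{lemma}

\begin{proof}
We may assume $M>0$, as the case $M=0$ follows by letting $M\downarrow0$. Let $h$ be either of the functions $h_\pm:=2M\varphi\pm u$. On $\supp w$ we have $M\varphi\le h\le3M\varphi$. So $g:=w/h$, extended by zero outside $\supp w$, belongs to $\Ff_0$, and $0\le M\varphi gw\le w^2$. By \eqref{Eq:u} and the hypothesis on $\varphi$,
$$
q(h,gw)=2Mq(\varphi,gw)\ge-2\int_\Omega(W+\lambda)M\varphi gw\dm\ge-2\|W+\lambda\|_\infty\|w\|^2.
$$
Hence \eqref{Eq:J} with $f=g$ gives
$$
\|h\nabla g\|_A^2=q(w,w)-q(h,gw)\lesssim\|w\|_Q^2\,,
$$
and \eqref{Eq:J} with $f=\chi$ gives
$$
|q(\chi h,w)-q(h,\chi w)|\le3M\|\varphi\nabla\chi\|_A\|h\nabla g\|_A\lesssim M\|\varphi\nabla\chi\|_A\|w\|_Q\,.
$$
The difference on the left is linear in $h$. So the final bound persists when $h$ is replaced by $u=\frac12(h_+-h_-)$, and $q(u,\chi w)=0$ by \eqref{Eq:u}.
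\end{proof}

\section{Proof of the main result}
\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Suppose that $\lambda\notin\sigma(H)$. The function
$$
\eta_n:=\chi_{n+1}-\chi_{n-1}=\chi_{n+1}(1-\chi_{n-1})
$$
takes values in $[0,1]$ and has support $A_n$. We show that, uniformly in $n$,
\begin{align}
\|\chi_nu\|&\lesssim\max_{A_n}|u/\varphi|\;\|\varphi\nabla\chi_n\|_A&&\text{in case (i)},\label{Eq:i}\\
\|\chi_nu\|&\lesssim\|\eta_nu\|+\|u\nabla\eta_n\|_A&&\text{in case (ii)}.\label{Eq:ii}
\end{align}
In either case the quotient in the hypothesis is then bounded away from zero, a contradiction. The real and imaginary parts of $u$ are generalized eigenfunctions, and the right-hand sides are monotone in $|u|$. So it suffices to prove these bounds for real $u$.

Let $v\in\Ff_0$. Since $\chi_k(1-\chi_{k+1})=0$, locality and \eqref{Eq:u} give
$$
q(\chi_ku,\chi_{k+1}v)=q(\chi_ku,v)\,,\qquad q(\chi_{k+1}u,\chi_kv)=q(u,\chi_kv)=0\,.
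$$
Using this for $k=n-1$ and $k=n$, we find
\begin{equation}\label{Eq:loc}
q(\chi_nu,v)=q(\chi_nu,\eta_nv)\,,\qquad q(\chi_{n-1}u,v)=-q(\eta_nu,\chi_nv)\,.
\end{equation}
Moreover, $\|\eta_nv\|_Q+\|\chi_nv\|_Q\lesssim\|v\|_Q$ by Lemma~\ref{Lem:Mult}.

\smallskip

{\em Case} (i). The first identity in \eqref{Eq:loc} and Lemma~\ref{Lem:Split} with $w=\eta_nv$ yield
$$
|q(\chi_nu,v)|\lesssim\max_{A_n}|u/\varphi|\;\|\varphi\nabla\chi_n\|_A\,\|v\|_Q\,.
$$
Now \eqref{Eq:i} follows from Lemma~\ref{Lem:Weyl}.

\smallskip

{\em Case} (ii). The second identity in \eqref{Eq:loc} and \eqref{Eq:q} yield $|q(\chi_{n-1}u,v)|\lesssim\|\eta_nu\|_Q\|v\|_Q$. Since $\chi_n\le\chi_{n-1}+\eta_n$, Lemma~\ref{Lem:Weyl} gives
$$
\|\chi_nu\|\le\|\chi_{n-1}u\|+\|\eta_nu\|\lesssim\|\eta_nu\|_Q\,.
$$
Finally, $\|\eta_nu\|_Q^2=\|u\nabla\eta_n\|_A^2+\gamma\|\eta_nu\|^2$, by \eqref{Eq:u}, \eqref{Eq:q} and \eqref{Eq:J} with $h=u$ and $f=g=\eta_n$. This proves \eqref{Eq:ii}.
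\end{proof}

\section{An application in the critical case}
\label{Sec:Crit}

Let $W$ be real and bounded. The operator $H+W$ is {\em critical} if it is nonnegative and $H+W-P\ge0$ fails for every nonzero potential $0\le P\in L^p_\loc$, $p>d/2$. Its ground state $\varphi$ is the positive solution of $(H+W)\varphi=0$, which is unique up to scaling. In \cite[Section~5]{BD22}, statement (B) is recovered by constructing an admissible cut-off sequence from an Evans potential. Lemma~\ref{Lem:Split} gives it directly from the definition of criticality.

\begin{corollary}[{\cite[Theorem~1.1]{BP20}}]
Let $H+W$ be critical with ground state $\varphi$. If a generalized eigenfunction $u\ne0$ of $H$ with eigenvalue $\lambda$ satisfies $|u|\le\varphi$, then $\lambda\in\sigma(H)$.
\end{corollary}

\begin{proof}
We may take $u$ real. Suppose that $\lambda\notin\sigma(H)$. For real $f\in\core$, put $\chi:=f/\varphi$. Lemmas~\ref{Lem:Weyl} and~\ref{Lem:Split}, followed by \eqref{Eq:J} with $h=\varphi$, give
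$$
\int_\Omega(u/\varphi)^2f^2\dm=\|\chi u\|^2\lesssim\|\varphi\nabla\chi\|_A^2=Q(f,f)+\int_\Omega Wf^2\dm\,.
$$
Thus $H+W-\varepsilon(u/\varphi)^2\ge0$ for some $\varepsilon>0$, which contradicts criticality.
\end{proof}

\section{Discussion - Examples}
\label{Sec:Examples}

Can the argument be shortened further, by dropping \eqref{Eq:wH} or by merging the two cases in the obvious way? The following examples show that it cannot. In both, $d=1$ and $A=m=\varphi=1$.

\begin{example}
{\em Without \eqref{Eq:wH}, both parts of Theorem~\ref{Thm:main} fail.}

Let $\Omega=(-1,4)$, $V=W=0$ and $u(x)=\sin x$. The eigenvalue $\lambda=1$ is not in $\sigma(H)=\{(k\pi/5)^2:k\ge1\}$. Let $\varphi_n$ be equal to $1$ on $[2^{-n},\pi-2^{-n}]$, equal to $0$ outside $[2^{-n-1},\pi-2^{-n-1}]$, and affine in between. All requirements of Definition~\ref{Def:Adm} other than \eqref{Eq:wH} hold. We have $\max_{A_n}|u|=O(2^{-n})$ and $\|\varphi_nu\|^2\to\pi/2$. For $|k-n|\le1$, the derivative $\varphi_k'$ is supported in $A_n$, and $\|\varphi_k'\|=O(2^{n/2})$. So the quotients in (i) and (ii) are both $O(2^{-n/2})$.
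\end{example}

For $\varphi=1$, each of (i) and (ii) implies
\begin{equation}\label{Eq:Ray}
\liminf_{n\to\infty}\frac{\|u\nabla\varphi_n\|_A}{\|\varphi_nu\|}=0\,.
\end{equation}
It is observed in \cite[Section~1.1]{BD22} that \eqref{Eq:Ray} is necessary for the normalized functions $\varphi_nu$ to form a Weyl sequence. This makes it the natural candidate for a single hypothesis.

\begin{example}
{\em Admissibility and \eqref{Eq:Ray} do not imply $\lambda\in\sigma(H)$.}

On $\Omega=\R$, let
$$
V(x):=4\sin^4x+4\sin2x-1\,,\qquad u(x):=e^{x-\frac12\sin2x}\sin x\,.
$$
Then $u''=Vu$ and $u(x+\pi)=-e^\pi u(x)$. For a periodic Schr\"odinger operator on $\R$, the Floquet multipliers at every point of the spectrum have modulus one \cite[Section~XIII.16]{RS78}. Hence $0\notin\sigma(H)$.

Put $N:=2^n$. Let $\varphi_n$ be the even Lipschitz function with $\varphi_n(0)=1$ whose derivative on $(0,\infty)$ is $-1$ on the intervals $[j\pi,j\pi+1/N]$, $N\le j<2N$, and $0$ elsewhere. It equals $1$ on $[-N\pi,N\pi]$ and vanishes outside $[-2N\pi,2N\pi]$. As $|\varphi_n'|\le1$, the sequence is admissible. Since $|\sin x|\le1/N$ on $\supp\varphi_n'$, and $\varphi_n\ge1/N$ on $[0,(2N-1)\pi]$, we get
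$$
\|u\varphi_n'\|^2\lesssim N^{-3}\sum_{j=N}^{2N-1}e^{2j\pi}\lesssim N^{-3}e^{4N\pi},\qquad\|\varphi_nu\|^2\gtrsim N^{-2}e^{4N\pi}.
$$
So the quotient in \eqref{Eq:Ray} is $O(N^{-1/2})$.
\end{example}

\begin{thebibliography}{CFKS87}

\bibitem[Bec26]{Bec26}
S.~Beckus, \emph{The butterflies' effects}, arXiv:2605.27150, 2026.

\bibitem[BD22]{BD22}
S.~Beckus and B.~Devyver, \emph{Generalized eigenfunctions and eigenvalues: a unifying framework for Shnol-type theorems}, J. Anal. Math. {\bf 146} (2022), 165--203. Statements are numbered as in arXiv:1904.07176.

\bibitem[BP20]{BP20}
S.~Beckus and Y.~Pinchover, \emph{Shnol-type theorem for the Agmon ground state}, J. Spectr. Theory {\bf 10} (2020), 355--377.

\bibitem[BLS09]{BLS09}
A.~Boutet de Monvel, D.~Lenz, and P.~Stollmann, \emph{Sch'nol's theorem for strongly local forms}, Israel J. Math. {\bf 173} (2009), 189--211.

\bibitem[CFKS87]{CFKS87}
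H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry}, Springer-Verlag, Berlin, 1987.

\bibitem[DFP14]{DFP14}
B.~Devyver, M.~Fraas, and Y.~Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. {\bf 266} (2014), 4422--4489.

\bibitem[FLW14]{FLW14}
R.~L.~Frank, D.~Lenz, and D.~Wingert, \emph{Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory}, J. Funct. Anal. {\bf 266} (2014), 4765--4808.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

\bibitem[HK11]{HK11}
S.~Haeseler and M.~Keller, \emph{Generalized solutions and spectrum for Dirichlet forms on graphs}, Random walks, boundaries and spectra, Progr. Probab. {\bf 64}, Birkh\"auser, Basel, 2011, 181--199.

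\bibitem[RS78]{RS78}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, New York, 1978.

\bibitem[Shn57]{Shn57}
\`E.~\`E.~Shnol', \emph{On the behavior of the eigenfunctions of Schr\"odinger's equation}, Mat. Sb. (N.S.) {\bf 42 (84)} (1957), 273--286.

\bibitem[Sim81]{Sim81}
B.~Simon, \emph{Spectrum and continuum eigenfunctions of Schr\"odinger operators}, J. Funct. Anal. {\bf 42} (1981), 347--355.

\bibitem[Sto01]{Sto01}
P.~Stollmann, \emph{Caught by disorder: Bound states in random media}, Progress in Mathematical Physics {\bf 20}, Birkh\"auser, Boston, 2001.

\end{thebibliography}

\end{document}
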